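# When Can a Schema Mapping Be Undone? Two Undecidability Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schema mappings given by source-to-target tuple-generating dependencies (tgds) are the standard formalism for translating data between relational schemas. Fagin, Kolaitis, Popa and Tan introduced two notions of reversing such a translation: quasi-inverses, which recover the source up to data that the mapping ignores, and extended inverses, which allow the source to contain nulls. We show that existence is undecidable, and in fact $\Pi^0_1$-complete, for both notions. For quasi-inverses we give a complete classification by source arity and premise length. The problem is already undecidable for full tgds with two-atom premises over unary and binary relations. For extended inverses, it is undecidable even if every premise is a single atom without repeated variables. As a consequence, no algorithm decides whether a gadget replacement is an embedding of the homomorphism order.

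## 1 Introduction

When a database has been translated into a new schema, can the translation be undone, at least up to data that it ignores anyway? Can it be undone if the original database contained unknown values? Fagin [7] defined the inverse of a schema mapping, but few mappings have one, and his definition assumes that the source has no unknown values. The two questions led Fagin, Kolaitis, Popa and Tan to *quasi-inverses* [10] and *extended inverses* [11].

**Example 1.** The projection $S(x,y)\to T(x)$ has no inverse, since it loses a column. The rule $T(x)\to\exists y\,S(x,y)$ still restores a source with the same translation, and it is a quasi-inverse. In contrast, the mapping
$$E(x,z)\wedge E(z,y)\to F(x,y)\wedge M(z)$$
has no quasi-inverse [10]. ∎

**Example 2.** The rules $P(x)\to\exists y\,R(x,y)$ and $Q(y)\to\exists x\,R(x,y)$ lose nothing on sources consisting of constants: the position of the constant in an $R$-fact tells where it came from. For a null $n$, however, the sources $\{P(n)\}$ and $\{Q(n)\}$ have isomorphic translations. This mapping has no extended inverse [11]. ∎

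It is decidable whether a mapping has an inverse in Fagin's sense [3, 12]. The corresponding question for quasi-inverses was left open in [10]. To our knowledge, neither it nor the question for extended inverses has been answered since. We prove that both are $\Pi^0_1$-complete. In particular, neither class of invertible mappings is captured by a recursively enumerable criterion.

The two problems are hard for different reasons. A quasi-inverse must choose preimages that can be extended when the target grows. We use this requirement to express that every finite database is the exact image of some source under a set of views, which turns out to be undecidable. An extended inverse must map nulls back into the source. Such a map may have to fold a graph onto a shortest path, and the existence of a folding expresses an inequality between polynomials.

Sections 2 and 3 define the problems and prove the upper bounds. Section 4 classifies the existence of quasi-inverses. Section 5 proves that an auxiliary homomorphism problem is undecidable, and Section 6 reduces it to the existence of extended inverses. Section 7 discusses earlier work, and Section 8 concludes. Two encodings are given in full in the appendix.

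## 2 Schema Mappings

Fix disjoint countably infinite sets of *constants* and *nulls*. A *schema* is a finite set of relation symbols of positive arity. An *instance* $I$ is a finite set of facts over constants and nulls, and $\mathrm{dom}(I)$ is the set of values occurring in it. It is *ground* if it has no nulls. A *homomorphism* from $I$ to $J$ is a map $\mathrm{dom}(I)\to\mathrm{dom}(J)$ that fixes constants and preserves facts. We write $I\to J$ if one exists.

A *mapping* $\mathcal M$ consists of disjoint source and target schemas and finitely many tgds
$$\varphi(\bar x)\to\exists\bar y\,\psi(\bar x,\bar y).$$
The *premise* $\varphi$ is a nonempty conjunction of source atoms with variables $\bar x$, and $\psi$ is a conjunction of target atoms. Constants and equalities are not allowed. The mapping is

- *full* if no tgd has existential variables;
- *LAV* (local-as-view) if every premise is one atom;
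- *strict LAV* if, in addition, no premise repeats a variable.

A target instance $J$ is a *solution* for $I$ if $(I,J)$ satisfies the tgds. We identify $\mathcal M$ with the set of these pairs.

A *firing* in $I$ is a tgd together with an assignment satisfying its premise. The instance $\mathrm{ch}_{\mathcal M}(I)$, called the *chase*, consists of the conclusions of all firings, where each firing uses its own fresh nulls for $\bar y$. We omit the subscript when it is clear. For ground source instances, define
$$I\preceq I'\iff \mathrm{ch}(I)\to\mathrm{ch}(I').$$
This holds iff $\mathrm{ch}(I')$ is a solution for $I$, and iff every solution for $I'$ is a solution for $I$ [8]. Clearly $I\subseteq I'$ implies $I\preceq I'$. We write $I\sim I'$ if $I\preceq I'\preceq I$. For full mappings, $\preceq$ is inclusion of chases and $\sim$ is equality of chases.

## 3 Inverses of Schema Mappings

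Let $\mathcal M'$ be any set of pairs consisting of a target instance and a source instance, and let $\circ$ denote composition of relations. Then $\mathcal M'$ is a *quasi-inverse* of $\mathcal M$ if, with all source instances required to be ground,
$${\sim}\circ\mathcal M\circ\mathcal M'\circ{\sim}\;=\;{\sim}\circ{\subseteq}\circ{\sim}.$$
Now allow nulls in source instances, and put $e(\mathcal N)={\to}\circ\mathcal N\circ{\to}$. Then $\mathcal M'$ is an *extended inverse* of $\mathcal M$ if $e(\mathcal M)\circ e(\mathcal M')$ equals $\to$. We use these definitions only through the following known characterizations.

**Lemma 1 ([10, 11]).** *Let $\mathcal M$ be a mapping.*

1. *$\mathcal M$ has a quasi-inverse iff it has the* subset property*: for all ground $I_1\preceq I_2$ there are ground $I_1'\subseteq I_2'$ with $I_1'\sim I_1$ and $I_2'\sim I_2$.*
2. *$\mathcal M$ has an extended inverse iff it has the* homomorphism property*: for all source instances, $\mathrm{ch}(I_1)\to\mathrm{ch}(I_2)$ implies $I_1\to I_2$.*

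**Theorem 1.** *The existence of a quasi-inverse and the existence of an extended inverse are both in $\Pi^0_1$.*

*Proof.* A violation of the homomorphism property is a pair of finite instances, and it can be checked effectively.

For the subset property, we bound the witnesses $I_1',I_2'$. Let $\ell$ be the maximal number of atoms in a premise. Given witnesses, choose homomorphisms $h_i:\mathrm{ch}(I_i)\to\mathrm{ch}(I_i')$. For each fact in the image of $h_i$, choose a firing in $I_i'$ that produces it. Let $K_i\subseteq I_i'$ consist of the premises of these firings. Then $I_i\preceq K_i$ and $|K_i|\le \ell\,|\mathrm{ch}(I_i)|$. Since $K_1\subseteq I_1'$ and $K_1\cup K_2\subseteq I_2'$, the instances $K_1\subseteq K_1\cup K_2$ are witnesses too.

Up to renaming constants outside $I_1$ and $I_2$, there are finitely many candidates of this size. Hence it is decidable whether a given pair violates the subset property. ∎

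## 4 Existence of Quasi-Inverses

**Theorem 2.** *Fix $a,\ell\ge1$, and consider mappings whose source relations have arity at most $a$ and whose premises have at most $\ell$ atoms.*

1. *If $a=1$ or $\ell=1$, the existence of a quasi-inverse is decidable.*
2. *Otherwise it is $\Pi^0_1$-complete, even for full mappings whose target relations have arity at most two.*

Call a full mapping *onto* if every ground target instance equals the chase of some ground source instance. Call it *small* if all its relations have arity at most two and all its premises have at most two atoms.

**Lemma 2.** *It is $\Pi^0_1$-hard to decide whether a small full mapping is onto.*

The proof is in Appendix A. There, a target instance is read as an attempt at a periodic tiling, and a source producing it must exhibit a defect in that attempt. The next lemma connects this problem with inversion.

**Lemma 3.** *From a small full mapping $\mathcal V$ one can compute a small full mapping $\mathcal M$ that has a quasi-inverse iff $\mathcal V$ is onto.*

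*Proof.* Let $\sigma$ and $\tau$ be the source and target schemas of $\mathcal V$. Add to the source a fresh copy $\tilde P$ of each $P\in\tau$, and unary symbols $B,C$. Add to the target unary symbols $B'$ and $\mathit{Both}$. The tgds of $\mathcal M$ are those of $\mathcal V$ together with
$$\begin{aligned}
\tilde P(\bar x)\wedge B(z)&\to P(\bar x), &\qquad B(z)&\to B'(z),\\
\tilde P(\bar x)\wedge C(z)&\to P(\bar x), & B(z)\wedge C(z')&\to \mathit{Both}(z),
\end{aligned}$$
for all $P\in\tau$. Either of $B$ and $C$ thus switches on direct copying into $\tau$. The target sees $B$, and it sees $C$ only if $B$ is nonempty.

We write the chase of a ground instance as a triple $(K,X,Z)$. Here $K$ is its $\tau$-part, $X$ is the content of $B'$, and $Z\in\{\emptyset,X\}$ is the content of $\mathit{Both}$. Let $\tilde K$ be the copy of $K$ in the relations $\tilde P$, and fix a constant $c$.

Suppose that $\mathcal M$ has the subset property, and let $K$ be a ground $\tau$-instance. The instances $I_1=\tilde K\cup\{C(c)\}$ and $I_2=\tilde K\cup\{B(c)\}$ have chases $(K,\emptyset,\emptyset)$ and $(K,\{c\},\emptyset)$. So $I_1\preceq I_2$, and there are witnesses $I_1'\subseteq I_2'$. The instance $I_2'$ contains $B(c)$ and produces no $\mathit{Both}$-fact, so it has no $C$-fact. Hence $I_1'$ has no $C$-fact either. It also has no $B$-fact, since it produces no $B'$-fact. Only tgds of $\mathcal V$ fire in $I_1'$, so $K$ is the $\mathcal V$-chase of its $\sigma$-part.

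Conversely, suppose that $\mathcal V$ is onto. Let $I_1\preceq I_2$ have chases $(K_i,X_i,Z_i)$ for $i=1,2$, so that the first triple is componentwise contained in the second. If $X_i\neq\emptyset$, put
$$H_i=\tilde K_i\cup\{B(x):x\in X_i\}\cup\{C(c):Z_i\ne\emptyset\}.$$
Then $H_i\sim I_i$. There are three cases.

- If $X_1\ne\emptyset$, then $H_1\subseteq H_2$ are witnesses.
- If $X_2=\emptyset$, then $\tilde K_1\cup\{C(c)\}\subseteq\tilde K_2\cup\{C(c)\}$ are witnesses.
- If $X_1=\emptyset\ne X_2$, choose a ground $\sigma$-instance $H$ with $\mathrm{ch}_{\mathcal V}(H)=K_1$. Since $K_1\subseteq K_2$, the instances $H\subseteq H\cup H_2$ are witnesses. ∎

*Proof of Theorem 2.* Statement (2) follows from Theorem 1 and Lemmas 2 and 3.

For $\ell=1$, a quasi-inverse always exists [10]. Indeed, every firing in $I_1\cup I_2$ is then a firing in $I_1$ or in $I_2$, so $I_1\preceq I_2$ implies $I_1\cup I_2\sim I_2$.

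Let $a=1$. We have $I\preceq I'$ iff, for each tgd and each tuple $\bar c$ with $I\models\varphi(\bar c)$, the chase of $I'$ satisfies $\exists\bar y\,\psi(\bar c,\bar y)$. If $\psi$ has $m$ atoms, the last condition holds iff it holds for a subinstance of $I'$ with at most $\ell m$ facts. There are finitely many isomorphism types of such a subinstance together with $\bar c$, and each can be tested. Thus $\preceq$ is effectively definable in first-order logic with equality over the relations of $I$ and $I'$.

These relations are finite sets of constants. The subset property is therefore a sentence of weak monadic second-order logic over a countably infinite set with equality, and the truth of such sentences is decidable [6]. ∎

## 5 Absorbed Programs

For extended inverses we need a different intermediate problem. A *program* $\Phi$ over a schema $\sigma$ is a finite set of rules
$$\beta(\bar x)\Rightarrow R\big(f_1(\bar x_1),\dots,f_r(\bar x_r)\big).\tag{1}$$
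The *body* $\beta$ is a nonempty conjunction of $\sigma$-atoms with variables $\bar x$. In the *head*, $R\in\sigma$, the $f_i$ are function symbols, and the $\bar x_i$ are tuples of variables from $\bar x$. We require that every body variable occurs in the head, and that every symbol of $\sigma$ heads at least one rule.

For a $\sigma$-instance $G$, let $\Phi(G)$ consist of the heads of all rules under all assignments that satisfy their bodies in $G$. The rules are applied once, and the resulting terms $f(\bar a)$ are regarded as nulls. We call $\Phi$ *absorbed* if $\Phi(G)\to G$ for every $G$.

**Theorem 3.** *It is $\Pi^0_1$-hard to decide whether a program is absorbed.*

The proof compares distances. A *network* $H$ is a finite undirected graph with a start node and an end node, which may coincide. Let $d(H)\in\mathbb N\cup\{\infty\}$ be their distance. A *weak map* between networks preserves start and end, and sends adjacent nodes to adjacent or equal nodes. The following folding argument is standard for reflexive graphs (cf. [19]).

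**Lemma 4.** *There is a weak map from $H$ to $H'$ iff $d(H')\le d(H)$.*

*Proof.* Weak maps do not increase distances. Conversely, if $d(H)=\infty$, send the component of the start to the start of $H'$ and all other nodes to its end. Otherwise, let $w_0,\dots,w_m$ be a shortest path from start to end in $H'$. Send each node at distance $\delta\le\infty$ from the start of $H$ to $w_{\min(\delta,m)}$. ∎

**Example 3.** Consider the program
$$\begin{aligned}
T(s,t)\wedge E(s,s)\wedge E(t,t)&\Rightarrow T\big(f(s,t,t),f(s,t,s)\big),\\
T(s,t)\wedge E(x,y)\wedge E(y,x)\wedge E(x,x)\wedge E(y,y)&\Rightarrow E\big(f(s,t,x),f(s,t,y)\big).
\end{aligned}$$
For each fact $T(s,t)$, it copies the reflexive and symmetric part of $E$. If $s$ or $t$ has no loop, the copy maps back by $f(s,t,x)\mapsto x$. Otherwise the program also exchanges the roles of $s$ and $t$, and the copy maps back by Lemma 4. So the program is absorbed. ∎

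We next make distances polynomial. A *system* $X$ consists of $k$ disjoint finite directed multigraphs $(V_i,E_i,\mathrm{src},\mathrm{tgt})$, each with terminals $s_i,t_i\in V_i$, which may coincide. Every vertex must be a terminal or an endpoint of an edge. Let $n_i\in\mathbb N\cup\{\infty\}$ be the distance from $s_i$ to $t_i$ when directions are ignored.

For a word $u$ over $\{1,\dots,k\}$, define a network $H_u(X)$ recursively.

- $H_\varepsilon(X)$ is a single node.
- $H_{iu}(X)$ consists of $V_i$ and one copy of $H_u(X)$ for every $e\in E_i$. The start of this copy is joined to $\mathrm{src}(e)$ and its end to $\mathrm{tgt}(e)$. The start of $H_{iu}(X)$ is $s_i$ and its end is $t_i$.

For a nonempty list $L=(u_1,\dots,u_m)$, the network $H_L(X)$ consists of disjoint *blocks* $H_{u_1}(X),\dots,H_{u_m}(X)$, with an edge from the end of each block to the start of the next. It runs from the start of the first block to the end of the last.

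**Lemma 5.** *From an integer polynomial $p$ in $k\ge1$ variables one can compute lists $L,L'$, both containing all one-letter words, such that the following are equivalent:*

1. *$p(\bar n)\le0$ for all $\bar n\in\mathbb N^k$;*
2. *$d(H_{L'}(X))\le d(H_L(X))$ for all systems $X$.*

*Proof.* Suppose first that all $n_i$ are finite, and write $d_u=d(H_u(X))$. Then $d_\varepsilon=0$ and $d_{iu}=n_i(d_u+2)$. Consequently,
$$d_{i_1\dots i_r}=2\sum_{l=1}^r n_{i_1}\cdots n_{i_l},\qquad d(H_L(X))=\sum_{b=1}^m(d_{u_b}+1)-1.$$
Start with $L=L'=(1,\dots,k)$, and write $p$ as a sum of monomials with coefficients $\pm1$. For each summand $+n_{i_1}\cdots n_{i_r}$ with $r\ge1$, append $i_1\dots i_r$ to $L'$ and $i_1\dots i_{r-1}$ to $L$. For each summand $+1$, append $\varepsilon$ twice to $L'$. For negative summands, exchange the roles of the lists. We obtain
$$d(H_{L'}(X))-d(H_L(X))=2p(\bar n).$$
Every $\bar n\in\mathbb N^k$ arises from a system of paths, so (2) implies (1).

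For the converse, it remains to consider systems with some $n_i=\infty$. The block of the word $i$ then makes $d(H_L(X))$ infinite, and the inequality holds. ∎

**Lemma 6.** *From nonempty lists $L,L'$, where $L$ contains a nonempty word, one can compute a program that is absorbed iff $d(H_{L'}(X))\le d(H_L(X))$ for all systems $X$.*

The construction is in Appendix B. The program reads a system $X$ off its input and builds $H_L(X)$ from terms. The network $H_{L'}(X)$ is represented on tuples of input values.

*Proof of Theorem 3.* It is $\Pi^0_1$-complete to decide whether an integer polynomial $q$ has no zero in the natural numbers [18]. This holds iff $1-q^2\le0$ on $\mathbb N^k$. Apply Lemmas 5 and 6. ∎

## 6 Existence of Extended Inverses

**Theorem 4.** *The existence of an extended inverse is $\Pi^0_1$-complete, even for strict LAV mappings.*

A strict LAV mapping has no joins in its premises. We therefore place the bodies of a program in the conclusions of tgds, where they are evaluated by a homomorphism between chases. Conclusions have no disjunction, so we first normalize the program.

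**Lemma 7.** *From a program $\Phi$ one can compute a program $\Phi'$ in which every relation symbol heads exactly one rule, and which is absorbed iff $\Phi$ is.*

*Proof.* Replace each $R$ by one copy for every rule with head symbol $R$. Use that copy in the head of its rule. In bodies, replace $R(\bar z)$ by the conjunction of all copies of this atom.

For an instance $G'$ of the new schema, let $G$ interpret each $R$ as the intersection of its copies. Corresponding bodies have the same satisfying assignments in $G$ and $G'$. So every homomorphism $\Phi(G)\to G$ is a homomorphism $\Phi'(G')\to G'$. Conversely, given $G$, let $G'$ interpret every copy of $R$ as $G$ interprets $R$. Then every homomorphism $\Phi'(G')\to G'$ is a homomorphism $\Phi(G)\to G$. ∎

Let $\Phi$ be a normalized program over $\sigma$. We define a mapping $\mathcal M_\Phi$. Its source schema consists of $\sigma$ and, for every function symbol $f$ of arity $m$, a symbol $D_f$ of arity $m+1$. Its target schema has symbols $D_f'$ and $N_f$ of arity $m+1$, and a binary symbol $A_{R,i}$ for every position $i$ of every $R\in\sigma$. Put
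$$R^*(\bar u)\;:=\;\exists e\bigwedge_i A_{R,i}(e,u_i),$$
and let $\beta^*$ result from a body $\beta$ by starring every atom. The tgds are
$$D_f(w,\bar x)\to D_f'(w,\bar x)\wedge\exists n\Big(N_f(\bar x,n)\wedge\bigwedge_{R,i}A_{R,i}(w,n)\Big),\tag{2}$$
$$R(\bar u)\to R^*(\bar u),\tag{3}$$
$$R(\bar u)\to\exists\bar x\Big(\beta^*(\bar x)\wedge\bigwedge_i N_{f_i}(\bar x_i,u_i)\Big).\tag{4}$$
There is one tgd (2) for each $f$, one tgd (3) for each $R\in\sigma$, and one tgd (4) for each rule (1). The variables in each premise are distinct. After moving the existential quantifiers to the front of each conclusion, this is a strict LAV mapping.

**Lemma 8.** *$\mathcal M_\Phi$ has the homomorphism property iff $\Phi$ is absorbed. If the property fails, it fails on instances without constants.*

*Proof.* Suppose that $\Phi(G)\not\to G$. Since $\Phi(G)$ has no constants, we may rename the values of $G$ to nulls. Take a null $w$ and put
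$$I_1=\Phi(G),\qquad I_2=G\cup\{D_f(w,\bar a): f\text{ a function symbol},\ \bar a\text{ a tuple over }\mathrm{dom}(G)\}.$$
Then $I_1\not\to I_2$.

Send each term $f(\bar a)$ of $I_1$ to the null that (2) creates for $D_f(w,\bar a)$. Consider a fact of $I_1$ produced by rule (1) under an assignment $\bar a$. At the images of its arguments, $\mathrm{ch}(I_2)$ satisfies the conclusion of (3), with $e=w$. It also satisfies the conclusion of (4), with $\bar x=\bar a$, because $G\models\beta(\bar a)$ implies $\mathrm{ch}(I_2)\models\beta^*(\bar a)$ by (3). Different firings create different nulls, so the map extends to a homomorphism $\mathrm{ch}(I_1)\to\mathrm{ch}(I_2)$. The homomorphism property fails.

Now suppose that $\Phi$ is absorbed. Let $I_1,I_2$ be arbitrary source instances, let $J=\mathrm{ch}(I_2)$, and let $h:\mathrm{ch}(I_1)\to J$ be a homomorphism. Call a value of $J$ *old* if it lies in $\mathrm{dom}(I_2)$, and *new* otherwise. We use two observations.

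**(a)** *If $J\models R^*(\bar b)$ and some $b_i$ is old, then $R(\bar b)\in I_2$.*

Only (3) produces a fact $A_{R,i}(e,b_i)$ whose second argument is old. The witness $e$ was therefore created by (3) for some fact $R(\bar b')\in I_2$. It occurs only in the facts $A_{R,j}(e,b_j')$, so $\bar b=\bar b'$.

**(b)** *If $N_f(\bar a,n)\in J$ and $n$ is new, then $\bar a$ consists of old values, and $n$ determines $f$ and $\bar a$.*

The $N_f$-facts produced by (4) have an old last argument. So this fact comes from the unique firing of (2) that created $n$. We call $f(\bar a)$ the *name* of $n$.

Let $G$ be the $\sigma$-part of $I_2$. Every value of $I_1$ occurs in its chase, so $h$ is defined on it. We claim that each fact $R(\bar v)\in I_1$ satisfies one of the following:

1. all values $h(v_i)$ are old, and $R(h(\bar v))\in I_2$;
2. all values $h(v_i)$ are new, and they have names that form an $R$-fact of $\Phi(G)$.

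For $R=D_f$, the atom $D_f'$ in (2) gives the first case. Let $R\in\sigma$. By (3), $J\models R^*(h(\bar v))$. If some $h(v_i)$ is old, (a) gives the first case.

Otherwise, (4) yields an assignment $\bar a$ with $J\models\beta^*(\bar a)$ and $N_{f_i}(\bar a_i,h(v_i))\in J$ for all $i$. By (b), the name of $h(v_i)$ is $f_i(\bar a_i)$, and each $\bar a_i$ is old. Every body variable occurs in the head, so all of $\bar a$ is old. Applying (a) to each atom gives $G\models\beta(\bar a)$. This is the second case, and the claim is proved.

Choose a homomorphism $r:\Phi(G)\to G$. For $v\in\mathrm{dom}(I_1)$, let $g(v)=h(v)$ if $h(v)$ is old. Otherwise let $g(v)$ be the image under $r$ of the name of $h(v)$. By the claim, $g$ is well defined and preserves facts. It fixes constants, because $h$ does and all new values are nulls. Hence $I_1\to I_2$. ∎

Theorem 4 follows from Theorems 1 and 3 and Lemmas 1, 7 and 8.

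The chase of a strict LAV mapping is a *gadget replacement* $\Lambda$. It replaces each tuple of a structure by a fresh copy of a fixed structure, which depends only on the relation symbol and is attached at the entries of the tuple.

**Corollary 1.** *The following problems are $\Pi^0_1$-complete.*

1. *Given a gadget replacement $\Lambda$, does $\Lambda(A)\to\Lambda(B)$ imply $A\to B$ for all finite structures $A,B$?*
2. *Given strict LAV mappings $\mathcal M_1,\mathcal M_2$ with the same source schema, does $\mathrm{ch}_{\mathcal M_1}(I)\to\mathrm{ch}_{\mathcal M_1}(I')$ imply $\mathrm{ch}_{\mathcal M_2}(I)\to\mathrm{ch}_{\mathcal M_2}(I')$ for all $I,I'$?*

*Proof.* Violations can be checked effectively. Hardness of (1) follows from Theorem 3 and Lemmas 7 and 8, reading instances without constants as structures. For (2), let $\mathcal M_2$ copy every source relation. The question is then whether $\mathcal M_1$ has the homomorphism property. ∎

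The second problem is the comparison of mappings by information loss from [11].

## 7 Related Work

Inverses of schema mappings were introduced in [7]; see [2, 20] for surveys. Fagin and Nash [12] showed that the existence of an inverse in this sense is coNP-complete for full mappings. It remains decidable for arbitrary source-to-target tgds [3]. The work closest to ours is [10, 11], which provides the two notions studied here, their characterizations in Lemma 1, and the existence of quasi-inverses for LAV mappings.

Arenas, Pérez and Riveros [4] introduced maximum recoveries, which exist for all mappings considered here. They also proved undecidability results for checking whether a *given* reverse mapping inverts a mapping. Such results do not settle existence: for Fagin's notion, checking is undecidable while existence is decidable. Undecidability is also known for the equivalence of second-order tgds [13], a much richer language than ours.

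Our reductions use several known ideas. Abiteboul and Duschka [1] studied whether one given instance is the exact image of a source under a set of views; Lemma 2 asks this for all instances at once. Describing tilings by a successor relation and binary tile predicates goes back to [17]. Representing function symbols by target relations, as our $N_f$ do, appears in the study of compositions [9]. The correspondence between gadget replacements and conjunctive definitions on tuples is Pultr's adjunction (see [14]). Ioannidis and Ramakrishnan [16] reduced Hilbert's tenth problem to query containment under bag semantics. Their polynomials count query answers, whereas ours measure distances.

## 8 Conclusion

We have shown that the existence of quasi-inverses and the existence of extended inverses are $\Pi^0_1$-complete for source-to-target tgds. For quasi-inverses, binary source relations and two-atom premises are exactly the point at which undecidability begins. For extended inverses, one-atom premises suffice, although every such mapping has a quasi-inverse. The second reduction uses existential quantifiers essentially, and we leave open whether the existence of an extended inverse is decidable for full mappings.

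## A Proof of Lemma 2

A *domino system* is a finite set $D$ of tiles with relations $\mathit{Hor},\mathit{Ver}\subseteq D^2$. A *periodic tiling* is a map $\mathbb Z_m\times\mathbb Z_m\to D$, for some $m\ge1$, under which horizontally and vertically consecutive tiles lie in $\mathit{Hor}$ and $\mathit{Ver}$, respectively. The existence of a periodic tiling is $\Sigma^0_1$-complete [15, 5]. We construct a small full mapping that is onto iff there is none.

**Defects.** The target schema has unary symbols $U,F,\mathit{Err}$ and binary symbols $S$ and $T_d$ for $d\in D$. A target instance can have the following finitely many *kinds* of defect.

- *out:* a fact $S(x,x')$ with $x'\notin U$.
- *dead:* some $x\in U$ without an $S$-successor.
- *hole:* a pair $(x,x')\in U^2$ that lies in no $T_d$.
- $(h,d,d')$, for $(d,d')\notin\mathit{Hor}$: facts $S(x,x')$, $T_d(x,y)$, $T_{d'}(x',y)$.
- $(v,d,d')$, for $(d,d')\notin\mathit{Ver}$: facts $S(x,x')$, $T_d(y,x)$, $T_{d'}(y,x')$.

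An instance with $U\ne\emptyset$ and no defect yields a periodic tiling. Indeed, by finiteness it has an $S$-cycle $a_0,\dots,a_{m-1}$ inside $U$, and we may place at $(i,j)$ any tile $d$ with $T_d(a_i,a_j)$.

**The mapping.** The source schema has a copy $P^\circ$ of each target symbol $P$, a unary symbol $Y$, and a binary *mark* $W_\kappa$ for each kind $\kappa$. The general tgds are
$$\begin{aligned}
P^\circ(\bar x)&\to P(\bar x) &&\text{for }P\notin\{U,F\},\\
U^\circ(z)\wedge W_\kappa(x,x')&\to U(z)&&\text{for every }\kappa,\\
F^\circ(z)\wedge Y(y)&\to F(z),\\
W_\kappa(x,x')\wedge W_\lambda(y,y')&\to\mathit{Err}(x)&&\text{for }\kappa\ne\lambda.
\end{aligned}$$
The tgds for the individual kinds are
$$\begin{aligned}
W_{\rm out}(x,x')&\to S(x,x'), & W_{\rm out}(x,x')\wedge U^\circ(x')&\to\mathit{Err}(x),\\
W_{\rm dead}(x,x')&\to U(x), & W_{\rm dead}(x,x')\wedge S^\circ(x,y)&\to\mathit{Err}(x),\\
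W_{\rm hole}(x,x')&\to U(x)\wedge U(x'), & W_{\rm hole}(x,x')\wedge T_d^\circ(x,x')&\to\mathit{Err}(x)\quad(d\in D),
\end{aligned}$$
$$\begin{aligned}
W_{(h,d,d')}(x,x')\wedge Y(y)&\to S(x,x')\wedge T_d(x,y)\wedge T_{d'}(x',y),\\
W_{(v,d,d')}(x,x')\wedge Y(y)&\to S(x,x')\wedge T_d(y,x)\wedge T_{d'}(y,x').
\end{aligned}$$
This mapping is small and full.

**No tiling implies onto.** Let $K$ be a ground target instance, and let $K^\circ$ be its copy in the source. If $U$ is empty in $K$, then $K^\circ\cup\{Y(c)\}$ has chase $K$ for any constant $c$.

Otherwise $K$ has a defect of some kind $\kappa$. Let $a,a',c$ be its values for $x,x',y$, chosen arbitrarily where the defect does not mention the variable. Put
$$I=K^\circ\cup\{W_\kappa(a,a'),Y(c)\}.$$
The general tgds produce exactly $K$. By the definition of the defect, the tgds for $\kappa$ produce only facts of $K$, and those with conclusion $\mathit{Err}$ do not fire. Hence $\mathrm{ch}(I)=K$.

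**A tiling implies not onto.** Given a tiling of $\mathbb Z_m\times\mathbb Z_m$, define $K$ as follows. Let $U=F=\mathbb Z_m$, let $S$ be the successor relation, let $T_d$ contain the positions of tile $d$, and let $\mathit{Err}$ be empty. Then $K$ has no defect.

Suppose that $K=\mathrm{ch}(I)$. Every tgd producing $U$ has a mark in its premise, so $I$ contains some fact $W_\kappa(a,a')$. Since $\mathit{Err}$ is empty, all marks in $I$ have kind $\kappa$. Since $F$ is nonempty, $I$ contains some fact $Y(c)$. Using again that $\mathit{Err}$ is empty, we find a defect in every case.

- If $\kappa$ is *out*, then $U$ equals $U^\circ$. We have $S(a,a')$ and $a'\notin U$.
- If $\kappa$ is *dead*, then $S$ equals $S^\circ$. The value $a$ lies in $U$ and has no successor.
- If $\kappa$ is *hole*, then each $T_d$ equals $T_d^\circ$. The pair $(a,a')$ lies in $U^2$ and in no $T_d$.
- In the remaining cases, $W_\kappa(a,a')$ and $Y(c)$ produce the three facts of a defect.

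This contradicts the choice of $K$. ∎

## B Proof of Lemma 6

**Nodes and edges.** We first unfold the definition of the network of a list $(u_1,\dots,u_m)$. Let $u_b=i_1\dots i_r$ and $1\le l\le r+1$. The nodes of *sort* $(b,l)$ are the tuples $(e_1,\dots,e_{l-1},v)$ with $e_a\in E_{i_a}$ for $a<l$. Here $v\in V_{i_l}$ if $l\le r$. If $l=r+1$, then $v$ is a blank $\square$, which stands for the only node of $H_\varepsilon$. Let $s^{b,l},t^{b,l}$ be $s_{i_l},t_{i_l}$ for $l\le r$, and let both be $\square$ for $l=r+1$.

The edges fall into finitely many *families*. For each $b$ and $l\le r$, two families lead from sort $(b,l)$ to sort $(b,l+1)$. They consist of the pairs
$$\big((e_1,\dots,e_{l-1},\mathrm{src}(e_l)),\ (e_1,\dots,e_l,s^{b,l+1})\big)$$
and, respectively,
$$\big((e_1,\dots,e_{l-1},\mathrm{tgt}(e_l)),\ (e_1,\dots,e_l,t^{b,l+1})\big),$$
where the $e_a$ range independently over the sets $E_{i_a}$. For each $b<m$, one more family consists of the single edge from $(t^{b,1})$ of sort $(b,1)$ to $(s^{b+1,1})$ of sort $(b+1,1)$.

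**Representing $H_{L'}$ on tuples.** Let $\rho$ be one more than the maximal length of a word in $L'$. The *code* of a node of $H_{L'}(X)$ is the tuple of length $\rho+1$ that consists of its sort, its entries, and padding by blanks. Distinct nodes have distinct codes.

A *move* is a family of $H_{L'}$, taken in one of its two directions. The *symbols* are the sorts of $H_{L'}$, the moves, a label $\mathit{idle}$, the blank, and the names $s_i,t_i$. In a system $X$, the names $s_i,t_i$ denote the terminals. All other symbols denote themselves, and are distinct from the vertices and edges of $X$. Let $\bar c$ be the tuple of the denotations of all symbols.

As a relation on codes, each move is a product of $\rho+1$ binary *factors*. That is, it contains $(\bar z,\bar z')$ iff $(z_j,z_j')$ lies in its $j$-th factor for all $j=0,\dots,\rho$. By the description of the families, each factor has one of two forms, independently of $X$:

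1. a single pair of symbols $(c,c')$;
2. the set $\{(\alpha(e),\alpha'(e)):e\in E_i\}$, for some $i$ and some $\alpha,\alpha'\in\{\mathrm{src},\mathrm{id},\mathrm{tgt}\}$.

Let $\sigma$ consist of ternary symbols $M_0,\dots,M_\rho$ and of $(\rho+1)$-ary symbols $\mathit{Init}$ and $\mathit{Fin}$. Take a variable $p_c$ for each symbol $c$. We define conjunctions $\mathit{Base}(\bar p)$ and $\mathit{Loc}_i(\bar p,x,e,y)$, for $1\le i\le k$, by listing their atoms.

- If the $j$-th factor of a move $\mu$ has the first form, $\mathit{Base}$ contains $M_j(p_\mu,p_c,p_{c'})$.
- If it has the second form, $\mathit{Loc}_i$ contains $M_j(p_\mu,z_\alpha,z_{\alpha'})$, where $z_{\rm src}=x$, $z_{\rm id}=e$ and $z_{\rm tgt}=y$.
- For every $j$, $\mathit{Base}$ contains $M_j(p_{\mathit{idle}},p_c,p_c)$ for all symbols $c$, and each $\mathit{Loc}_i$ contains $M_j(p_{\mathit{idle}},z,z)$ for $z\in\{x,e,y\}$.
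- The codes of the start and end of $H_{L'}$ consist of symbols. $\mathit{Base}$ applies $\mathit{Init}$ and $\mathit{Fin}$, respectively, to the corresponding tuples of variables.

For a system $X$, let $G_X$ consist of the facts of $\mathit{Base}(\bar c)$ and of $\mathit{Loc}_i(\bar c,\mathrm{src}(e),e,\mathrm{tgt}(e))$ for all $i$ and $e\in E_i$. We regard its values as nulls.

In any $\sigma$-instance $G$, call a pair $(\bar z,\bar z')$ of $(\rho+1)$-tuples a *step* if $G\models\exists\mu\bigwedge_j M_j(\mu,z_j,z_j')$. By construction:

> **(∗)** The steps of $G_X$ are exactly the pairs of equal tuples over its domain and the pairs of codes of adjacent nodes of $H_{L'}(X)$. The only tuples in $\mathit{Init}$ and $\mathit{Fin}$ are the codes of the start and the end, respectively.

**Reading off a system.** Let $G$ be any $\sigma$-instance, and let $G\models\mathit{Base}(\bar a)$. Define a system $X(G,\bar a)$ as follows. Its $i$-th graph has one edge from $x$ to $y$ for each triple $(x,e,y)$ with $G\models\mathit{Loc}_i(\bar a,x,e,y)$. Its terminals are $a_{s_i}$ and $a_{t_i}$, and its vertices are the terminals and the endpoints of these edges. The $k$ graphs are made disjoint by tagging.

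There is a homomorphism
$$\pi:G_{X(G,\bar a)}\to G.$$
It removes the tags from vertices, sends an edge $(x,e,y)$ to $e$, and sends each remaining symbol $c$ to $a_c$. It preserves facts because it sends $\bar c$ to $\bar a$, and each instantiated $\mathit{Loc}_i$ to one that holds in $G$.

**The program.** For each sort $q$ of $H_L$, take function symbols $f_{q,0},\dots,f_{q,\rho}$. For each family $\nu$ of $H_L$, take a function symbol $g_\nu$.

Let $\nu$ lead from sort $q$ to sort $q'$ and range over $e_1\in E_{i_1},\dots,e_l\in E_{i_l}$, where $l=0$ for an edge between blocks. Represent each $e_a$ by a triple $\bar y_a$ of fresh variables, its endpoints by the first and last variable of that triple, and each symbol $c$ by $p_c$. The two nodes in the description of $\nu$ become tuples of variables $\bar z,\bar z'$. For $j=0,\dots,\rho$, the program $\Phi$ has the rule
$$\mathit{Base}(\bar p)\wedge\bigwedge_{a=1}^l\mathit{Loc}_{i_a}(\bar p,\bar y_a)\ \Rightarrow\ M_j\big(g_\nu(\bar p,\bar y_1,\dots,\bar y_l),\,f_{q,j}(\bar p,\bar z),\,f_{q',j}(\bar p,\bar z')\big).$$
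If the start of $H_L$ has sort $q$ and is represented by $\bar z$, then $\Phi$ also has the rule
$$\mathit{Base}(\bar p)\Rightarrow\mathit{Init}\big(f_{q,0}(\bar p,\bar z),\dots,f_{q,\rho}(\bar p,\bar z)\big).$$
It has the analogous rule for the end and $\mathit{Fin}$. All body variables occur in the heads. Since $L$ contains a nonempty word, there is at least one family, so every symbol of $\sigma$ heads a rule.

Every term contains $\bar p$. Thus $\Phi(G)$ is a disjoint union of parts, one for each $\bar a$ with $G\models\mathit{Base}(\bar a)$. In this part, each node of $H_L(X(G,\bar a))$ has its own $\rho+1$ terms, and each edge has one further term that occurs only in the $\rho+1$ facts for that edge. Therefore:

> **(∗∗)** The part for $\bar a$ maps to $G$ iff the nodes of $H_L(X(G,\bar a))$ can be mapped to $\mathrm{dom}(G)^{\rho+1}$ so that every edge, in the direction of its family, becomes a step, the start lands in $\mathit{Init}$, and the end lands in $\mathit{Fin}$.

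**Correctness.** Suppose that $d(H_{L'}(X))\le d(H_L(X))$ for all systems $X$. Let $G\models\mathit{Base}(\bar a)$ and $X=X(G,\bar a)$. Lemma 4 gives a weak map from $H_L(X)$ to $H_{L'}(X)$. Compose it with the coding, and then apply $\pi$ in each coordinate. By (∗), and because $\pi$ is a homomorphism, the resulting map satisfies the conditions in (∗∗). So every part of $\Phi(G)$ maps to $G$, and $\Phi$ is absorbed.

Conversely, suppose that $\Phi$ is absorbed, and let $X$ be a system with $d(H_L(X))=\delta<\infty$. We have $G_X\models\mathit{Base}(\bar c)$. The system $X(G_X,\bar c)$ contains a copy of $X$ with the same terminals, via $e\mapsto(\mathrm{src}(e),e,\mathrm{tgt}(e))$. Hence $H_L(X(G_X,\bar c))$ has a path of length $\delta$ from start to end.

Apply to this path the map that (∗∗) provides for $G=G_X$. By (∗), the step relation of $G_X$ is symmetric, so we obtain a sequence of $\delta$ steps from the code of the start of $H_{L'}(X)$ to the code of its end. Each step either stays in place or follows an edge of $H_{L'}(X)$. Hence $d(H_{L'}(X))\le\delta$. ∎
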